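\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{cor}[te]{Corollary}
\newtheorem{p}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ent}{\mathbf H}
\newcommand{\bp}{\bar\pi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Constraint sofic approximations with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

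\begin{abstract}
We show that a random sofic representation of the free group $\F_r$ extends to a free overgroup $\F_m$ if and only if no intermediate subgroup has rank less than $r$. More precisely, for arbitrary words $w_1,\dots,w_r$ and random permutations $a_1,\dots,a_r$, the least total Hamming error in the system $w_i(x)=a_i$ converges to $r-\bp$, where $\bp$ is the least rank of a subgroup containing the words. For this we compute the entropy of every word map $S_n^m\to S_n^r$ up to $O(\sqrt n\log n)$.

We apply the result to the centralizer equation. Arzhantseva and P\u aunescu found a sofic representation of $\F_2$ with trivial commutant. We prove that in a random sofic representation every non-abelian subgroup has trivial commutant, and we find the optimal constant in the corresponding inequality.
\end{abstract}
\maketitle

\section{Introduction}

An equation may be solvable for some values of its coefficients and not for others, and one wants to know what happens for typical values. We study this question for \emph{almost} solutions in the symmetric groups $S_n$, the error being measured by the normalized Hamming distance $d_H$. Without coefficients, almost solutions of the relations of a group are the subject of the theory of sofic groups.

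Arzhantseva and P\u aunescu \cite{AP18} introduced \emph{constraint} soficity, where the permutations assigned to some generators are prescribed. Thus a sofic representation of a subgroup is given and has to be extended to the whole group. Using random $n$-cycles, they built a sofic representation of $\F_2$ with trivial commutant, and deduced that $\F_2\times\Z$ is not constraint sofic for these coefficients \cite[Theorems 3.1 and 3.2]{AP18}. An earlier non-extension result, for $\F_2\leqslant\Z*\Z/2\Z$, is due to P\u aunescu \cite{Pa16}. Later work treats further representations with trivial commutant \cite{MP21}, constraint stability \cite{AP23}, and commutants of Kazhdan groups \cite{AT26}. These results do not say to which overgroups a random representation \emph{does} extend, even among free groups.

We settle this for free overgroups. Given words $w_1,\dots,w_r\in\F_m$, let $\bp(w)$ be the least rank of a subgroup containing them. Our main result, Theorem~\ref{thm:main}, states that for uniformly random $a_1,\dots,a_r\in S_n$,
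\[
\min_{x\in S_n^m}\ \sum_{i=1}^r d_H\big(w_i(x),a_i\big)\longrightarrow r-\bp(w)\qquad(n\to\infty),
\]
and that the random representation of $\F_r\leqslant\F_m$ extends exactly when this limit is zero. The same theorem strengthens both results of \cite{AP18} quoted above. Every non-abelian subgroup has trivial commutant, with an optimal inequality, and the representation extends to no group of fixed price less than $r$.

For a single non-trivial word, Schneider and Thom \cite{ST18} proved that the image of the word map is asymptotically dense in $S_n$; see \cite{ST22} for words with constants. For several words, Puder and Parzanchevski \cite{PP15} proved that the word map preserves the uniform measure for all $n$ if and only if the words belong to a basis. We show that it does so up to a vanishing Hamming error if and only if $\bp(w)=r$. Shomroni \cite{Sh26} found that $\bp$ also governs the probability that the words preserve a given set of bounded size. Our proof relies on theorems of Jaikin-Zapirain \cite{JZ24} and Kielak \cite{Ki20}, which allow us to cut along a cyclic cover. A related cutting, due to Poulin and Wr\'obel, underlies Son's proof that one-relator groups are sofic \cite{So26}. Random coefficients are expanders and cannot be cut in this way, so we use the cutting only to prove an entropy inequality.

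The plan of the paper is the following.

In Section~\ref{sec:eq}, we state the main theorem and collect the algebraic and probabilistic tools.

Section~\ref{sec:ent} contains the computation of the entropy of word maps and the resulting criterion for constraint soficity of free groups.

In Section~\ref{sec:cent}, we treat the centralizer equation and give an obstruction that applies to arbitrary overgroups.

Section~\ref{sec:all} concerns coefficients that are not random. If $\bp(w)=r$, then every sofic representation of $\F_r$ extends after tensoring with a fixed one. We do not know whether the tensor factor can be omitted.

\section{Equations in permutations and random coefficients}\label{sec:eq}

\subsection{Constraint soficity}
Permutations act on $[n]=\{1,\dots,n\}$ on the right. For tuples of permutations, put $\dist(a,a')=\sum_i d_H(a_i,a_i')$. Given a non-principal ultrafilter $\omega$, let $(\mathcal S_\omega,d_\omega)$ be the metric ultraproduct of the groups $(S_n,d_H)$. A \emph{sofic representation} is a homomorphism $\theta$ to such an ultraproduct with $d_\omega(\theta(g),1)=1$ for all $g\ne1$. The free group $\F_m$ has basis $x_1,\dots,x_m$. Logarithms are natural, and $\Ent$ denotes Shannon entropy.

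\begin{de}[Random coefficients]
Fix $r\geqslant2$. Let $a^n=(a_1^n,\dots,a_r^n)$ be uniformly distributed in $S_n^r$, independently for different $n$. Let $\theta_\omega\colon\F_r\to\mathcal S_\omega$ send the $i$-th generator to $\prod_{n\to\omega}a_i^n$. A countable group $G\geqslant\F_r$ is \emph{constraint sofic} with respect to $(a^n)$ if, for some $\omega$, the homomorphism $\theta_\omega$ extends to a sofic representation $G\to\mathcal S_\omega$.
\end{de}

This is the ultraproduct form of the notion from \cite[Section 2]{AP18}.

\begin{de}[Compressed rank]
For $w=(w_1,\dots,w_r)\in\F_m^r$, let $\bp(w)$ be the least rank of a subgroup of $\F_m$ containing $w_1,\dots,w_r$. The tuple is \emph{compressed} if $\bp(w)=r$.
\end{de}

A compressed tuple is a basis of the subgroup it generates. Such subgroups are also called compressed \cite{DV96}.

\begin{te}\label{thm:main}
Almost surely, for every $\omega$, the homomorphism $\theta=\theta_\omega$ is a sofic representation with the following properties.
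\begin{enumerate}
\item For every $m$ and every $w\in\F_m^r$,
\[\lim_{n\to\infty}\ \min_{x\in S_n^m}\dist\big(w(x),a^n\big)=r-\bp(w).\]
\item For every embedding $\F_r\leqslant\F_m$, the representation $\theta$ extends to a sofic representation $\F_m\to\mathcal S_\omega$ if and only if $\F_r$ is compressed in $\F_m$.
\item For every $u=(u_1,\dots,u_q)\in\F_r^q$ and every $b\in\mathcal S_\omega$,
\[\sum_{i=1}^q d_\omega\big(\theta(u_i)b,\,b\theta(u_i)\big)\geqslant(\bp(u)-1)\,d_\omega(b,1).\]
In particular, every non-abelian subgroup of $\theta(\F_r)$ has trivial commutant.
\item If $\theta$ extends to a sofic representation of a countable group $G\geqslant\F_r$, then $G$ has a free probability measure preserving action of cost at least $r$.
\end{enumerate}
\end{te}

\begin{ex}[Two and three equations]
Any two non-commuting words form a compressed pair. Hence the system $w_1(x)=a_1$, $w_2(x)=a_2$ has almost solutions for random $a_1,a_2$. On the other hand, let $u=[x_1,x_2]$ and $v=[x_3,x_4]$. The words $u^2,v^2,uv$ freely generate a subgroup of rank three, but their compressed rank is two. So the corresponding three equations in four unknowns have least total error tending to $1$.
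\end{ex}

\subsection{Compressed tuples}
Let $\D$ be the Linnell skew field of $\F_m$, which contains $\Q\F_m$, and let $I$ be the augmentation ideal of $\Q\F_m$. For $g\in\F_m$, put $\partial g=1\otimes(g-1)\in\D\otimes_{\Q\F_m}I$. This left vector space has basis $\partial x_1,\dots,\partial x_m$, and the coordinates of $\partial g$ are the Fox derivatives of $g$. We use two theorems.

\begin{te}[Jaikin-Zapirain {\cite[Corollary 1.2]{JZ24}}]\label{thm:jz}
If $w$ is compressed, then $\partial w_1,\dots,\partial w_r$ are linearly independent over $\D$.
\end{te}

For $\vp\colon F\to\Z$, the \emph{Novikov ring} $\widehat{\Q F}^{\vp}$ consists of the formal sums of elements of $F$ having finitely many terms in each set $\{\vp\leqslant t\}$. The next statement is the case of free groups in a theorem on RFRS groups.

\begin{te}[Kielak {\cite[Theorem 5.2]{Ki20}}]\label{thm:ki}
Let $C_*$ be a finite complex of finitely generated free $\Q\F_m$-modules such that $\D\otimes C_*$ is acyclic. There are a finite index subgroup $F\leqslant\F_m$ and an epimorphism $\vp\colon F\to\Z$ such that $\widehat{\Q F}^{\pm\vp}\otimes_{\Q F}C_*$ is acyclic for both signs.
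\end{te}

\begin{p}\label{p:sub}
A tuple $w$ is compressed if and only if the vectors $\partial w_i$ are independent. Every tuple $w$ has a compressed subtuple of length $\bp(w)$. Every compressed tuple can be completed to a compressed $m$-tuple.
\end{p}
\begin{proof}
We have $\partial(gg')=\partial g+g\,\partial g'$. So if $g$ lies in $\langle g_1,\dots,g_k\rangle$, then $\partial g$ lies in the span of the $\partial g_j$. With Theorem~\ref{thm:jz}, this gives the first assertion. The third follows by adjoining suitable generators $x_s$.

Suppose that $\partial w_1,\dots,\partial w_k$ form a basis of the span $U$ of all the $\partial w_i$. Then $(w_1,\dots,w_k)$ is compressed and $k\leqslant\bp(w)$. Assume that $w_1,\dots,w_j$, with $k\leqslant j<r$, lie in a subgroup $\langle g_1,\dots,g_k\rangle$. The vectors $\partial g_1,\dots,\partial g_k$ must span $U$. Hence $(g_1,\dots,g_k,w_{j+1})$ is not compressed, and lies in a subgroup with $k$ generators. By induction on $j$, we get $\bp(w)\leqslant k$.
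\end{proof}

\begin{ex}[One unknown]
Let $v\in\F_r$ be a reduced word in which $x_r$ occurs. Its Fox derivative with respect to $x_r$ is a signed sum of distinct prefixes of $v$, so it is non-zero. Hence $(x_1,\dots,x_{r-1},v)$ is compressed. By Theorem~\ref{thm:main}, the equation $v(a_1,\dots,a_{r-1},y)=a_r$ with random coefficients has almost solutions $y\in S_n$.
\end{ex}

\subsection{Transport and concentration}
Every permutation in $S_n$ can be written uniquely as
\begin{equation}\label{eq:code}
(v_n\ n)\cdots(v_2\ 2)(v_1\ 1),\qquad v_j\in[j],
\end{equation}
where $(j\ j)$ is the identity. This identifies $S_n^r$ with a product of $rn$ finite sets. Changing one coordinate moves a tuple by at most $3/n$. The inequalities of Marton \cite{Ma86} and McDiarmid \cite{McD89} for product spaces therefore give the following.

\begin{p}\label{p:conc}
\begin{enumerate}
\item A random $z\in S_n^r$ with $\Ent(z)\geqslant r\log n!-D$ can be coupled with a uniform $a\in S_n^r$ so that $\E\dist(z,a)\leqslant3\sqrt{rD/(2n)}$.
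\item If $f_n\colon S_n^r\to\mathbb R$ is $L$-Lipschitz for $\dist$, then
\[\mathbb P\big(|f_n(a^n)-\E f_n|>t\big)\leqslant2\exp\big(-2nt^2/(9rL^2)\big).\]
So, if $L$ does not depend on $n$, then $f_n(a^n)-\E f_n\to0$ almost surely.
\end{enumerate}
\end{p}

For $1\ne g\in\F_m$ and uniform $\sigma\in S_n^m$, we have $\E\,d_H(g(\sigma),1)\to1$ \cite{Ni94}. Hence, by Proposition~\ref{p:conc}(2), almost surely every $\theta_\omega$ is a sofic representation.

\section{Entropy of word maps and constraint soficity of free groups}\label{sec:ent}

The existence of almost solutions will follow from the next result.

\begin{te}\label{thm:ent}
For every $w\in\F_m^r$ there is a constant $C$ such that, for $n\geqslant2$ and uniform $\sigma\in S_n^m$,
\[
\bp(w)\log n!-C\sqrt n\log n\ \leqslant\ \Ent\big(w(\sigma)\big)\ \leqslant\ \log|w(S_n^m)|\ \leqslant\ \bp(w)\log n!.
\]
\end{te}

The two upper bounds are clear, since $w(\sigma)$ is determined by the values of $\bp(w)$ words. For the lower bound, take a compressed subtuple of length $\bp(w)$ and complete it to a compressed $m$-tuple. The added words contribute at most $(m-\bp(w))\log n!$ to the entropy. So, until Theorem~\ref{thm:ent} is proved, we assume that \emph{$w$ is a compressed $m$-tuple in $\F_m$}.

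We first show that, over suitable finite covers, $w$ generates $\F_m$ up to boundedly many elements. Counting then turns this into an entropy inequality. Finally, the inequality controls the change of entropy from $S_n$ to $S_{n+1}$.

\subsection{Generation in cyclic covers}
Let $X$ be a right $\F_m$-set. A \emph{cocycle} with values in a group $G$ is a map $\kappa\colon X\times\F_m\to G$ with $\kappa(\xi,gg')=\kappa(\xi,g)\kappa(\xi g,g')$. Its values $\kappa(\xi,x_s)$ can be chosen freely, and they determine it.

\begin{p}\label{p:gen}
There are a finite index subgroup $F\leqslant\F_m$, an epimorphism $\vp\colon F\to\Z$ with kernel $N$, and a finite set $B\subseteq\F_m$ with the following property. Let $N\leqslant K\leqslant\F_m$, and let $X=K\backslash\F_m$, with base point $\xi_0=K$. Then every cocycle $\kappa$ on $X$ takes its values in the subgroup generated by the elements
\[\kappa(\xi,w_i)\quad(\xi\in X,\ i\in[m])\qquad\text{and}\qquad\kappa(\xi_0,b)\quad(b\in B).\]
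Moreover, these elements determine $\kappa$.
\end{p}
\begin{proof}
Let $L=\langle w_1,\dots,w_m\rangle$. Consider the map of free left modules $(\Q\F_m)^m\to I$ which sends the $i$-th basis vector to $w_i-1$. Its cokernel $M$ is the kernel of the augmentation $\Q[\F_m/L]\to\Q$. By Theorem~\ref{thm:jz}, the map becomes an isomorphism over $\D$. Theorem~\ref{thm:ki} gives $F$ and $\vp$ such that $\widehat{\Q F}^{\pm\vp}\otimes_{\Q F}M=0$.

Let $z_1,\dots,z_k$ generate $M$ over $\Q F$. The vanishing for $\vp$ says that each basis vector of $(\Q F)^k$ is a combination, with Novikov coefficients, of relations among the $z_j$. Truncate these coefficients at a high level. We find that each $z_j$ is a linear combination of elements $gz_{j'}$ with $0<\vp(g)\leqslant C$, for some $C$. Using $-\vp$, the same holds with $-C\leqslant\vp(g)<0$. By induction on $|\vp(g)|$, the elements $gz_j$ with $|\vp(g)|\leqslant C$ span $M$. Hence $M$ is finitely generated over $\Q N$.

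The elements $gL-L$ span $M$. So there is a finite $B$ such that the elements $\nu bL-\nu L$, with $\nu\in N$ and $b\in B$, span $M$. Consequently, a function on $\F_m/L$ which takes equal values at all such pairs $\nu bL,\nu L$ is constant.

Let $Q$ be the subgroup in the statement. It contains $\kappa(\xi,g)$ for all $\xi\in X$ and $g\in L$. Thus $gL\mapsto\kappa(\xi_0,g)Q$ is a well-defined function. It takes equal values at $\nu bL$ and $\nu L$, because $\xi_0\nu=\xi_0$. Hence $\kappa(\xi_0,g)\in Q$ for all $g$, and also $\kappa(\xi_0g,g')=\kappa(\xi_0,g)^{-1}\kappa(\xi_0,gg')\in Q$.

If two cocycles agree on the listed arguments, apply this to the pair, viewed as a cocycle with values in $G\times G$. All its values lie in the diagonal, so the two cocycles are equal.
\end{proof}

\subsection{An entropy inequality}
Let $\Gamma=(V,E)$ be the bouquet of $m$ circles at a vertex $u_0$, with the $i$-th circle subdivided to spell $w_i$. Each edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a label in $[m]$. An inverse letter corresponds to an edge traversed backwards. We have $|E|-|V|=m-1$. Let $E_s$ be the set of edges labelled $s$, and let $O_s$ be the set of their origins.

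\begin{p}\label{p:ineq}
Let $\tau_e\in S_n$, $e\in E$, be fixed permutations. Let $Y=(Y_u)_{u\in V}$ be a random element of $[n]^V$ whose probabilities are rational. Suppose that $Y_{u_0}$ is uniform and that, for each $s$, the tuples $(Y_{o(e)}\tau_e)_{e\in E_s}$ and $(Y_{t(e)})_{e\in E_s}$ have the same law. Then
\[\sum_{s=1}^m\Ent(Y|_{O_s})\geqslant\Ent(Y)+(m-1)\log n.\]
\end{p}

An inequality of this shape, with $1$ in place of $m-1$, holds for all invariant polymatroids on the core graph of a non-cyclic subgroup \cite{Sh26}. We need the constant $m-1$. The counting below is of the kind used by Bowen \cite{Bo10} for the $f$-invariant.

\begin{proof}
Let $q$ be a common denominator of the probabilities of $Y$. If $Z$ is a function of $Y$, let $\binom qZ$ be the number of maps defined on $[q]$ whose empirical law is the law of $Z$. Then $q^{-1}\log\binom qZ\to\Ent(Z)$ as $q\to\infty$. Given two such maps $f,f'$, exactly $q!/\binom qZ$ permutations $\rho\in S_q$ satisfy $f'(j\rho)=f(j)$ for all $j$.

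Let $X=\vp^{-1}(\ell\Z)\backslash\F_m$, with $\vp$ from Proposition~\ref{p:gen}. We count the configurations consisting of a cocycle $\kappa\colon X\times\F_m\to S_q$ and of maps $y^\xi\colon[q]\to[n]^V$, $\xi\in X$, each with the empirical law of $Y$, such that
\begin{equation}\label{eq:compat}
y^{\xi x_s}_{t(e)}\big(j\,\kappa(\xi,x_s)\big)=y^\xi_{o(e)}(j)\,\tau_e\qquad(\xi\in X,\ s\in[m],\ e\in E_s,\ j\in[q]).
\end{equation}
Choose the maps $y^\xi$ first, and then each $\kappa(\xi,x_s)$. By the hypothesis on the laws, the number of configurations is exactly
\[\bigg[\binom qY\prod_{s=1}^m\frac{q!}{\binom q{Y|_{O_s}}}\bigg]^{|X|}.\]

Now choose first only the maps $y^\xi_{u_0}$. Following \eqref{eq:compat} around the $i$-th circle gives
\[y^{\xi w_i}_{u_0}\big(j\,\kappa(\xi,w_i)\big)=y^\xi_{u_0}(j)\,\tau_{(i)},\]
where $\tau_{(i)}$ is the product of the $\tau_e^{\pm1}$ along that circle. As $Y_{u_0}$ is uniform, this leaves $q!/\binom q{Y_{u_0}}$ possibilities for each $\kappa(\xi,w_i)$. These values and $|B|$ further ones determine $\kappa$, by Proposition~\ref{p:gen}. Then \eqref{eq:compat} determines all the $y_u^\xi$, since $\Gamma$ is connected. So the number of configurations is at most
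\[\bigg[\binom q{Y_{u_0}}^{1-m}q!^{\,m}\bigg]^{|X|}q!^{\,|B|}.\]
Compare the two counts, take roots of order $|X|$, and let $\ell\to\infty$. We obtain
\[\binom qY\binom q{Y_{u_0}}^{m-1}\leqslant\prod_{s=1}^m\binom q{Y|_{O_s}}.\]
Taking logarithms, dividing by $q$ and letting $q\to\infty$ finishes the proof.
\end{proof}

\subsection{Adding a point}
We follow the scheme of Aizenman, Sims and Starr \cite{ASS03}, comparing the sizes $n$ and $n+1$. Correlations are removed by revealing a few variables, as in \cite{Mo08,CKPZ18}. Implied constants depend only on $w$.

Let $\sigma_s$, $s\in[m]$, and $\lambda_u$, $u\in V$, be independent uniform elements of $S_n$. Put
\[\tau_e=\lambda_{o(e)}^{-1}\sigma_s\lambda_{t(e)}\quad(e\in E_s),\qquad P_v=(v\lambda_u)_{u\in V}\quad(v\in[n]).\]
Replacing $(\sigma_s,\lambda_u)$ by $(\rho^{-1}\sigma_s\rho,\rho^{-1}\lambda_u)$ preserves their law, fixes $\tau=(\tau_e)$, and permutes the $P_v$. So $P_1,\dots,P_n$ are exchangeable given $\tau$. Write $P_{\leqslant k}=(P_1,\dots,P_k)$ and $\cF_k=(\tau,P_{\leqslant k})$, and define
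\[D_{n,k}=|E|\log n!-\Ent(\tau\mid P_{\leqslant k}),\qquad g_{n,k}=\Ent(P_{k+1}\mid\cF_k).\]
The product of the $\tau_e^{\pm1}$ along the $i$-th circle is $\lambda_{u_0}^{-1}w_i(\sigma)\lambda_{u_0}$. The tuple of these products has the law of $w(\sigma)$. Together with the $|V|-1$ values of $\tau$ on a spanning tree, it determines $\tau$. Hence
\begin{equation}\label{eq:deficit}
m\log n!-\Ent(w(\sigma))\leqslant D_{n,0}.
\end{equation}
Computing in two ways the mutual information of $\tau$ and $P_{k+1}$, given $P_{\leqslant k}$, we also get
\begin{equation}\label{eq:pin}
0\leqslant D_{n,k+1}-D_{n,k}=|V|\log(n-k)-g_{n,k}\leqslant|V|\log n.
\end{equation}

\begin{p}\label{p:cav}
If $k+m\leqslant n/2$, then
\[D_{n+1,k+1}-D_{n,k+1}\leqslant g_{n,k}-g_{n,k+m-1}+O\Big(\frac{(k+1)\log n}n\Big).\]
\end{p}
\begin{proof}
Regard $S_n$ as the stabilizer of $n+1$ in $S_{n+1}$. Let $v_1,\dots,v_m$ be uniform in $[n+1]$, independent of each other and of $(\sigma,\lambda)$. The permutations $\sigma_s^+=(v_s\ \,n{+}1)\sigma_s$ are independent and uniform in $S_{n+1}$. For $e\in E_s$, we have
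\[\tau_e^+:=\lambda_{o(e)}^{-1}\sigma_s^+\lambda_{t(e)}=(v_s\lambda_{o(e)}\ \ n{+}1)\,\tau_e.\]
By uniqueness in \eqref{eq:code}, knowing $\tau^+$ is equivalent to knowing $\tau$ and $T=(T_1,\dots,T_m)$, where $T_s=(v_s\lambda_u)_{u\in O_s}$.

The pair $(\sigma^+,\lambda)$ follows the model of degree $n+1$, conditioned on $P_{n+1}=(n+1,\dots,n+1)$. In that model, the conditional entropy of $\tau$ given $P_{\leqslant k}$ and a value of $P_{n+1}$ does not depend on this value. Indeed, multiplying the $\lambda_u$ on the right by fixed permutations transforms $\tau$ and $P_{\leqslant k}$ bijectively, and can take any value of $P_{n+1}$ to any other. By exchangeability, $\Ent(\tau^+\mid P_{\leqslant k})=|E|\log(n+1)!-D_{n+1,k+1}$. The chain rule now gives
\begin{equation}\label{eq:add}
D_{n+1,k+1}=D_{n,k}+|E|\log(n+1)-\Ent(T\mid\cF_k).
\end{equation}

Put $j=k+m-1$ and $\eta=(k+1)(\log n)/n$. With probability $1-O((k+1)/n)$, the points $v_1,\dots,v_m$ are distinct elements of $\{k+1,\dots,n\}$. Condition on these points, and use exchangeability and the chain rule. As conditioning reduces entropy,
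\begin{align*}
\Ent(T\mid\cF_k)&\geqslant\Ent\big(P_{k+1}|_{O_1},\dots,P_{k+m}|_{O_m}\mid\cF_k\big)-O(\eta)\\
&\geqslant\sum_{s=1}^m\Ent\big(P_{k+s}|_{O_s}\mid\cF_{k+s-1}\big)-O(\eta)
\ \geqslant\ \sum_{s=1}^m\Ent\big(P_{j+1}|_{O_s}\mid\cF_j\big)-O(\eta).
\end{align*}

Let $v$ be uniform in $[n]$ and independent of $(\sigma,\lambda)$, and let $Y=P_v$. Given $(\sigma,\lambda)$, both $v\lambda_{u_0}$ and $v\sigma_s$ are uniform, and $Y_{o(e)}\tau_e=v\sigma_s\lambda_{t(e)}$ for $e\in E_s$. Therefore the law of $Y$, conditioned on any value of $\cF_j$, satisfies the hypotheses of Proposition~\ref{p:ineq}. Averaging over these values,
\[\sum_{s=1}^m\Ent(Y|_{O_s}\mid\cF_j)\geqslant\Ent(Y\mid\cF_j)+(m-1)\log n.\]
On the event $v>j$, the conditional law of $Y$ given $\cF_j$ is that of $P_{j+1}$. This event is independent of $\cF_j$, its complement has probability $j/n$, and its indicator has entropy $O(\eta)$. So replacing $Y$ by $P_{j+1}$ changes each entropy above by $O(\eta)$. We conclude that
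\[\Ent(T\mid\cF_k)\geqslant g_{n,k+m-1}+(m-1)\log n-O(\eta).\]
Insert this in \eqref{eq:add} and subtract the identity in \eqref{eq:pin}. The terms in $\log n$ cancel, because $|E|-|V|=m-1$.
\end{proof}

We can now prove Theorem~\ref{thm:ent} and the first half of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Fix a large $n_0$. Put $k_0=\lceil\sqrt{n_0}\rceil$ and $\bar D_n=k_0^{-1}\sum_{k=1}^{k_0}D_{n,k}$. For $n_0/2\leqslant n<n_0$, average Proposition~\ref{p:cav} over $0\leqslant k<k_0$. The differences $g_{n,k}-g_{n,k+m-1}$ telescope, and their sum is at most $(m-1)|V|\log n$. Hence
\[\bar D_{n+1}-\bar D_n\leqslant O\Big(\frac{\log n}{k_0}+\frac{k_0\log n}n\Big)=O\Big(\frac{\log n_0}{\sqrt{n_0}}\Big).\]
By \eqref{eq:pin}, $0\leqslant\bar D_n-D_{n,0}\leqslant k_0|V|\log n$. Summing over $n$, we get
\[D_{n_0,0}\leqslant D_{\lceil n_0/2\rceil,0}+O(\sqrt{n_0}\log n_0).\]
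Iteration gives $D_{n,0}=O(\sqrt n\log n)$, and \eqref{eq:deficit} completes the proof.
\end{proof}

From now on, the length of $w$ is again arbitrary. Theorem~\ref{thm:ent} and Proposition~\ref{p:conc}(1) have the following consequence.

\begin{cor}\label{cor:coup}
Let $w\in\F_m^r$ be compressed. A uniform $\sigma\in S_n^m$ and a uniform $a\in S_n^r$ can be coupled so that
$\E\dist(w(\sigma),a)=O\big(n^{-1/4}\sqrt{\log n}\big)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
There are countably many tuples $w$, so we may fix one. The function $f_n(a)=\min_x\dist(w(x),a)$ is $1$-Lipschitz. Apply Corollary~\ref{cor:coup} to a compressed subtuple of length $\bp(w)$, and bound the error in each remaining equation by $1$. This gives $\E f_n\leqslant r-\bp(w)+o(1)$. By Proposition~\ref{p:conc}(2), almost surely $\limsup f_n(a^n)\leqslant r-\bp(w)$.

A ball of radius $t$ in $S_n^r$ has at most $2^{rn}n^{tn}$ elements. Since $|w(S_n^m)|\leqslant n^{\bp(w)n}$ and $n!\geqslant(n/e)^n$, we have
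\[\mathbb P\big(f_n(a^n)\leqslant t\big)\leqslant(2e)^{rn}\,n^{(\bp(w)+t-r)n}.\]
This is summable when $t<r-\bp(w)$, and (1) follows from the Borel--Cantelli lemma.

For (2), let $w$ be the image in $\F_m$ of the basis of $\F_r$. If $\theta$ extends, then $f_n(a^n)\to0$ along $\omega$, so $w$ is compressed by (1). Conversely, let $w$ be compressed. Let $A_{n,j}$ be the set of $x\in S_n^m$ with $d_H(g(x),1)\geqslant1-1/j$ for all non-trivial $g\in\F_m$ of length at most $j$. For fixed $j$, its proportion in $S_n^m$ tends to $1$. Let $f_{n,j}(a)=\min_{x\in A_{n,j}}\dist(w(x),a)$. With the coupling of Corollary~\ref{cor:coup},
\[\E f_{n,j}\leqslant\E\dist(w(\sigma),a)+r\,\mathbb P(\sigma\notin A_{n,j})\longrightarrow0.\]
So, almost surely, $f_{n,j}(a^n)\to0$ for every $j$. A diagonal choice gives $x^n\in A_{n,j(n)}$ with $j(n)\to\infty$ and $\dist(w(x^n),a^n)\to0$. For every $\omega$, these tuples define a sofic representation of $\F_m$ which extends $\theta_\omega$.
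\end{proof}

\section{Centralizer equation and obstructions to constraint soficity}\label{sec:cent}

\subsection{The optimal inequality for the commutant}
The proof in \cite{AP18} bounds $d_H(b,1)$, up to a small error, by eight times the larger of the two commutation defects of $b$. We first obtain the optimal bound for the generators, and then pass to other words by Corollary~\ref{cor:coup}.

\begin{p}\label{p:cent}
Let $q\geqslant1$ and $n\geqslant2$. With probability at least $1-e^{-n}$, a uniform $a\in S_n^q$ satisfies
\[\sum_{i=1}^qd_H(a_ib,ba_i)\geqslant(q-1)\,d_H(b,1)-\frac{4q+4}{\log n}\qquad\text{for all }b\in S_n.\]
\end{p}
\begin{proof}
Given $a$ and $b$, call a pair $(v,i)$ \emph{good} if $vb\ne v$ and $va_ib=vba_i$. For a non-trivial cycle $c$ of $b$, call $(c,i)$ \emph{full} if $(v,i)$ is good for all $v\in c$. Let $g(b)$ and $f(b)$ be the numbers of good and of full pairs. Let $\|b\|$ be $n$ minus the number of cycles of $b$, fixed points included. This is also the number of non-trivial factors in \eqref{eq:code}, so
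\[\sum_{b\in S_n}n^{-\|b\|}=\prod_{j=1}^n\Big(1+\frac{j-1}n\Big)\leqslant2^n.\]

Let $R$ be the set of all $(vb,i)$ with $(v,i)$ good, from which one element is removed for each full pair. Thus $|R|=g(b)-f(b)$. If $(v,i)\in R$, then $va_i=(vb^{-1}a_i)b$. Moving backwards along the cycles of $b$, we see that $a$ is determined by $b$, $R$, and the values $va_i$ with $(v,i)\notin R$. Put $\ve=(2q+2)/\log n$. The number of tuples $a$ for which some $b$ has $|R|>\|b\|+\ve n$ is at most
\[\sum_b2^{qn}\,n^{qn-\|b\|-\ve n}\leqslant2^{(q+1)n}e^{qn}n^{-\ve n}\,n!^q\leqslant e^{-n}n!^q.\]
So we may assume that
\begin{equation}\label{eq:save}
g(b)-f(b)\leqslant\|b\|+\ve n\qquad\text{for all }b\in S_n.
\end{equation}

Fix $b$. For $\ell\geqslant2$, let $c_\ell$ be the number of its $\ell$-cycles, and let $f_\ell$ be the number of full pairs $(c,i)$ with $|c|=\ell$. Let $\Lambda=\{\ell:f_\ell>c_\ell\}$. Let $b'$ agree with $b$ on the cycles with length in $\Lambda$, and be the identity elsewhere. If $(c,i)$ is full for $b$, then $a_i$ maps $c$ onto a cycle of $b$ of the same length. So $(c,i)$ is full for $b'$ whenever $|c|\in\Lambda$, and it contributes $|c|-1$ to $g(b')-f(b')$. Applying \eqref{eq:save} to $b'$ gives
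\[\sum_{\ell\in\Lambda}(\ell-1)(f_\ell-c_\ell)\leqslant\ve n,\qquad\text{whence}\qquad f(b)\leqslant\sum_{\ell\geqslant2}c_\ell+\ve n.\]
Applying \eqref{eq:save} to $b$, we get $g(b)\leqslant\sum_{\ell\geqslant2}\ell c_\ell+2\ve n=n\,d_H(b,1)+2\ve n$. There are $qn\,d_H(b,1)$ pairs $(v,i)$ with $vb\ne v$, and each one that is not good contributes $1/n$ to the sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{p:sub}, we may assume that $u$ is compressed. For $z\in S_n^q$, put
\[f_n(z)=\max_{b\in S_n}\Big[(q-1)\,d_H(b,1)-\sum_{i=1}^qd_H(z_ib,bz_i)\Big].\]
This function is $2$-Lipschitz, with values in $[0,q-1]$. Its mean tends to $0$ by Proposition~\ref{p:cent}. Corollary~\ref{cor:coup}, applied to $u$, then gives $\E f_n(u(a^n))\to0$. The functions $f_n\circ u$ have a common Lipschitz constant. So $f_n(u(a^n))\to0$ almost surely, which yields the inequality. The last assertion is the case of two non-commuting words.
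\end{proof}

\begin{rem}
Let $u$ be compressed. In any sofic representation $\theta$, the element $b=\theta(u_1)$ has $d_\omega(b,1)=1$, and the sum of its commutation defects is at most $q-1$. Hence no sofic representation satisfies (3) with a larger constant than $q-1$.
\end{rem}

\subsection{Arbitrary overgroups}
We refer to \cite{Ga00} for graphings and cost. The counting below is the one that bounds sofic dimension by cost \cite{DKP14}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Fix integers $J,\ell$ and positive rationals $c,\ve$ with $c+r\ve<r$. Call $a\in S_n^r$ \emph{cheap} if there are $J$ partial injections of $[n]$, with domains of total size at most $cn$, such that all but $\ve n$ points $v$ are joined to each $va_i$ by a path of length at most $\ell$ along these maps and their inverses. A cheap tuple is specified by the partial injections, the paths, and the values at the exceptional points. So there are at most $C^nn^{(c+r\ve)n}$ cheap tuples, with $C$ independent of $n$. By the Borel--Cantelli lemma, almost surely, for every choice of the parameters only finitely many $a^n$ are cheap.

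Suppose that $\theta$ extends to a sofic representation of $G$. Then $G$ acts on the Loeb space $\prod_{n\to\omega}[n]$, preserving its measure $\mu$. For each $g\ne1$, this space is covered, up to a null set, by three sets each disjoint from its $g$-translate. The translates of all these sets generate a standard factor on which $G$ acts freely.

Assume that this action has cost less than $r$. Choose a generating graphing $(g_j|_{A_j})_{j\geqslant1}$, with $g_j\in G$, and rationals $c,\ve>0$ such that $\sum_j\mu(A_j)<c$ and $c+r\ve<r$. For large $J$ and $\ell$, every point outside a set of measure $\ve/2$ is joined to its images under the generators of $\F_r$ by paths of length at most $\ell$ along the first $J$ maps. By freeness, each such path spells the corresponding generator in $G$. Represent $g_1,\dots,g_J$ by sequences of permutations, and $A_1,\dots,A_J$, up to null sets, by sequences of subsets of $[n]$. We find that $a^n$ is cheap for $\omega$-almost all $n$, a contradiction.
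\end{proof}

\begin{ex}[Groups of small fixed price]
The groups $\F_r\times\Z$ and $SL_d(\Z)$, $d\geqslant3$, have fixed price $1$, and $\Z*\Z/2\Z$ has fixed price $3/2$ \cite{Ga00}. They are all sofic. Almost surely, none of them is constraint sofic with respect to $(a^n)$, for any embedding of $\F_r$.
\end{ex}

\section{Equations with arbitrary coefficients}\label{sec:all}

Proposition~\ref{p:gen} also gives a result for all coefficients, provided that a bounded tensor factor is allowed. For $a\in S_n$ and $c\in S_d$, let $a\otimes c$ be the product permutation of $[n]\times[d]$.

\begin{te}\label{thm:all}
Let $w\in\F_m^r$ be compressed, and let $\ve>0$. There are $d$ and $c\in S_d^m$ such that, for every $n$ and every $a\in S_n^r$, some $x\in S_{nd}^m$ satisfies
\[d_H\big(w_i(x),\,a_i\otimes w_i(c)\big)\leqslant\ve\qquad(i=1,\dots,r).\]
\end{te}
\begin{proof}
By Proposition~\ref{p:sub}, we may assume that $r=m$. Take $F,\vp,N,B$ from Proposition~\ref{p:gen}, and let $\tilde X=N\backslash\F_m$, with base point $\xi_0$. An element $t\in F$ with $\vp(t)=1$ acts freely on $\tilde X$ by left multiplication, with $d_0=[\F_m:F]$ orbits. Choose $\hgt\colon\tilde X\to\Z$ with $\hgt(t\xi)=\hgt(\xi)+1$. Each level then has $d_0$ points.

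Let $\Phi$ be the free group on symbols $\kappa(\xi,x_s)$, with $\xi\in\tilde X$ and $s\in[m]$, and extend $\kappa$ to a cocycle. Consider the families
\[A_j=\big(\kappa(\xi,x_s)\big)_{\hgt\xi=j,\,s},\qquad W_j=\big(\kappa(\xi,w_i)\big)_{\hgt\xi=j,\,i},\qquad B_j=\big(\kappa(t^j\xi_0,b)\big)_{b\in B}.\]
The first two have $md_0$ members each, and $t$ induces an automorphism of $\Phi$ which shifts $j$ in all three. Let $Q_\ell$ be generated by $B_0$ and the $W_j$ with $|j|\leqslant\ell$. By Proposition~\ref{p:gen}, $\Phi=\bigcup_\ell Q_\ell$. So some $Q_C$ contains $A_0$, $B_1$ and $B_{-1}$. By shifting and induction, $Q_{\ell+C}$ contains $A_j$ for $|j|\leqslant\ell$, and it retracts onto the subgroup they generate. Therefore
\[\rk Q_{\ell+C}\geqslant md_0(2\ell+1),\qquad\rk Q_{\ell+1}\leqslant\rk Q_\ell+2md_0.\]

We now use a stabilization of ranks, in the spirit of \cite{FH99}. The integers $\rk Q_\ell-2md_0\ell$ are non-increasing and bounded below, so they are constant for $\ell\geqslant\ell_0$. A generating family of a free group of finite rank is a basis if its size equals the rank. Hence a basis of $Q_{\ell_0}$, together with the $W_j$ for $\ell_0<|j|\leqslant\ell$, is a basis of $Q_\ell$. Thus the $W_j$ with $|j|>\ell_0$ form part of a basis of $\Phi$. Consequently, for any $a\in S_n^m$, there is a cocycle $\kappa'\colon\tilde X\times\F_m\to S_n$ with $\kappa'(\xi,w_i)=a_i$ whenever $\hgt\xi>\ell_0$.

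Let $X=\langle t^\ell\rangle\backslash\tilde X$, and let $c$ be the action of the generators of $\F_m$ on $X$. Identify $X$ with the levels $\ell_0+1,\dots,\ell_0+\ell$. Let the $s$-th member of $x$ send $(v,\xi)\in[n]\times X$ to $(v\,\kappa'(\xi,x_s),\xi c_s)$. If the path spelling $w_i$ from $\xi$ in $\tilde X$ stays in these levels, then $w_i(x)$ and $a_i\otimes w_i(c)$ agree on $[n]\times\{\xi\}$. Each generator changes the height by a bounded amount. So the number of exceptional $\xi$ is bounded independently of $\ell$, $n$ and $a$, and it suffices to take $\ell$ large.
\end{proof}

\begin{cor}
Let $\F_r\leqslant\F_m$ be compressed. There is a sofic representation $\eta\colon\F_r\to\prod_{k\to\omega}S_{d_k}$ such that, for every sofic representation $\theta\colon\F_r\to\prod_{k\to\omega}S_{n_k}$, the representation $\theta\otimes\eta$ extends to a sofic representation of $\F_m$.
\end{cor}
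\begin{proof}
Let $c^k$ be given by Theorem~\ref{thm:all} for $\ve=1/k$, and let the tuples $e^k$ define a sofic representation of $\F_m$. Define $\eta$ by the tuples $w(c^k\otimes e^k)$. If the tuples $a^k$ represent $\theta$ and $x^k$ are the corresponding almost solutions, then the tuples $x^k\otimes e^k$ define the extension.
\end{proof}

\begin{rem}
Two questions are left open. We do not know whether every sofic representation of a compressed subgroup extends without the factor $\eta$. Some hypothesis on the coefficients is needed, since the compressed pair $(x_1,x_2x_1x_2^{-1})$ only takes conjugate values. For overgroups that are not free, Theorem~\ref{thm:main} gives only necessary conditions. In particular, we do not know whether every one-relator group is constraint sofic with respect to random coefficients on a Magnus subgroup.
\end{rem}

\end{document}
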